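\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand\cA{{\mathcal A}}
\newcommand\cP{{\mathcal P}}
\newcommand\cS{{\mathcal S}}
\newcommand\inv{^{-1}}
\newcommand\dv{\preccurlyeq}
\newcommand\ndv{\not\preccurlyeq}
\newcommand\ts{{\mathsf s}}
\newcommand\td{{\mathsf d}}
\newcommand\tr{{\mathsf t}}
\newcommand\tp{{\mathsf p}}
\newcommand\tf{{\mathsf f}}
\DeclareMathOperator\Sph{Sph}
\DeclareMathOperator\Geo{Geo}
\begin{document}
\title{Growth of dual braid groups of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove Fromentin's conjecture on the spherical growth series of the braid
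group on four strands with respect to the Birman--Ko--Lee generators. We also
show that the geodesic words in these generators form a regular language, and
we compute their growth series. The arguments apply to any Garside group whose
Garside element has length three, in particular to the dual presentations of
the braid groups of rank three, so the first part of the paper is written in
that generality.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about counting the braids of a given length, and the shortest
words which represent them.

Let $G$ be a group generated by a finite set $\cA$. For $x\in G$ let $|x|$ be
the least length of a word in $\cA\cup\cA\inv$ representing $x$; the words of
that length are the \emph{geodesics}. If $s_k$ is the number of elements and
$g_k$ the number of geodesics of length $k$, the \emph{spherical} and
\emph{geodesic growth series} are $\Sph(t)=\sum s_kt^k$ and
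$\Geo(t)=\sum g_kt^k$. They depend on $\cA$, and so may their rationality.

For a braid group, and more generally a Garside group, both series are rational
when $\cA$ is the set of all simple elements, by Charney \cite{Ch} and
Charney--Meier \cite{CM}. Much less is known for the two usual generating sets
of the braid group $B_n$, the Artin generators and the ``band'' or ``dual''
generators of Birman, Ko and Lee \cite{BKL}. For the Artin generators, the case
of $B_3$ is due to Sabalka \cite{Sa}, and that of the dihedral Artin groups to
Mairesse and Math\'eus \cite{MM}. For $B_4$, Fromentin \cite{Fr} enumerated by
computer the first terms of the series. This led him to conjecture that for the
dual generators
\begin{equation}\label{conj}
\Sph(t)=\frac{(1+t)(1-3t-4t^2+11t^3-3t^4-10t^5+10t^6)}
{(1-t)(1-5t+5t^2)(1-8t+19t^2-20t^3+10t^4)}.
\end{equation}
We prove this in Theorem \ref{sph B4}. In Theorem \ref{geo B4} we determine the
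geodesic series, for which, as far as we know, no formula had been proposed and
rationality was open.

Shortest words in the dual generators were found by Xu \cite{Xu} for $B_3$ and
by Kang, Ko and Lee \cite{KKL} for $B_4$. The words we use in the proof of
Proposition \ref{length} are given by their construction. What makes counting
possible is that the resulting length depends only on the exponent sum, the
infimum and the supremum of the element. It follows that a word is geodesic
exactly when it satisfies one of four conditions, each of which can be tested
by a finite automaton.

The only property of $B_4$ needed for this is that its dual Garside element has
length three. In the first part we prove under this assumption that the
geodesics form a regular language and that both series are rational (Theorems
\ref{sph} and \ref{geo}). This covers the braid groups of types $A_3$, $B_3$,
$H_3$, $G(e,e,3)$, $G_{24}$ and $G_{27}$. In the second part we carry out the
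computations for four strands; they can all be checked by hand.

We do not settle the case of five or more strands, where our length formula is
false (Example \ref{five}), nor that of the Artin generators of $B_4$.

\part*{I. Garside monoids of height three}

\section{Normal forms}\label{basic}
We recall here what we need on Garside monoids; our reference is \cite{Book}.

\begin{definition}
A \emph{homogeneous Garside monoid} is a cancellative monoid $M$, with an
element $\Delta$ and a morphism $e:M\to\mathbb N$, such that:
\begin{enumerate}
\item $M$ is generated by the set $\cA=e\inv(1)$ of its \emph{atoms};
\item $M$ is a lattice for left-divisibility and for right-divisibility;
\item $\Delta$ has the same left- and right-divisors, and they form a finite
set $\cS$ which contains $\cA$.
\end{enumerate}
We call $e(\Delta)$ the \emph{height} of $M$.
\end{definition}

The elements of $\cS$ are called \emph{simple}, and those of
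$\cP=\cS-\{1,\Delta\}$ \emph{proper}. The monoid $M$ embeds in its group of
fractions $G$, to which $e$ extends. Conjugation by $\Delta$ preserves $M$,
$\cS$ and $\cA$, so has finite order. The map $\partial:u\mapsto u\inv\Delta$
is a permutation of $\cS$.

For $x,y\in G$ we write $x\dv y$ if $x\inv y\in M$. This is a lattice order on
$G$, whose operations we denote by $\wedge$ and $\vee$. It is preserved by left
multiplication by any element, and by right multiplication by $\Delta^{\pm1}$.
We set
$$\inf x=\max\{i\mid\Delta^i\dv x\},\qquad\sup x=\min\{i\mid x\dv\Delta^i\}.$$
It follows from these definitions that
\begin{equation}\label{subadd}
\inf xy\ge\inf x+\inf y,\qquad\sup xy\le\sup x+\sup y,\qquad
\sup x=-\inf x\inv.
\end{equation}

A sequence $(u_1,\dots,u_k)\in\cP^k$, where $k\ge0$, is \emph{normal} if
$\partial u_i\wedge u_{i+1}=1$ for all $i<k$.

\begin{proposition}[{see \cite[Chapter I]{Book}}]\label{normal}
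Every $x\in G$ can be written uniquely $x=u_1\dotsm u_k\Delta^p$ with
$(u_1,\dots,u_k)$ normal and $p\in\mathbb Z$. We have then $\inf x=p$ and
$\sup x=p+k$.
\end{proposition}

\subsection*{Greatest and least first factors}
For $x\in M$ we put
$$H(x)=x\wedge\Delta,\qquad K(x)=1\vee x\Delta^{1-\sup x}.$$
Both are simple, and $(K(1),H(1))=(\Delta,1)$. The function $H$ is the usual
head function. It controls the infimum, and $K$ controls the supremum in the
same way.

\begin{lemma}\label{HK}
Let $x\in M$ and $u\in\cS$.
\begin{enumerate}
\item We have $H(ux)=u(\partial u\wedge H(x))$. In particular $\inf ux=0$ if
and only if $\partial u\ndv H(x)$.
\item We have $\sup ux=\sup x+1$ if and only if $K(x)\ndv\partial u$. In that
case $K(ux)=u(\partial u\vee K(x))\Delta\inv$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $ux\wedge\Delta=u(x\wedge\partial u)$, and
$x\wedge\partial u=H(x)\wedge\partial u$ since $\partial u\dv\Delta$. As
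$\inf ux=0$ means $H(ux)\ne\Delta$, we get the first item.

For the second let $k=\sup x$ and $y=x\Delta^{1-k}$. Then $\sup ux\le k$ if and
only if $uy\dv\Delta$, that is $y\dv\partial u$. Since $1\dv\partial u$, this is
equivalent to $K(x)\dv\partial u$. Otherwise $\sup ux=k+1$ by \eqref{subadd},
and
$$K(ux)=1\vee uy\Delta\inv=(\Delta\vee uy)\Delta\inv
=u(\partial u\vee y)\Delta\inv=u(\partial u\vee K(x))\Delta\inv.\qedhere$$
\end{proof}

\subsection*{Two known series}
Let $N(t)$ be the generating series of the normal sequences, counted by their
number of terms. It is rational, since normality is a condition on consecutive
terms. For the dual braid monoids these sequences are studied in \cite{BD}.

Let $M(t)=\sum_{x\in M}t^{e(x)}$, and let $\mu$ be the M\"obius function of the
lattice $(\cS,\dv)$. We have the classical formula (see for instance \cite{AN})
\begin{equation}\label{moebius}
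M(t)\inv=\sum_{u\in\cS}\mu(1,u)t^{e(u)}.
\end{equation}
Indeed, the coefficient of $x$ in the formal product
$(\sum_{u\in\cS}\mu(1,u)u)(\sum_{y\in M}y)$ is $\sum_{u\dv H(x)}\mu(1,u)$,
which vanishes unless $x=1$.

\section{The spherical growth series}
From now on $M$ has height three. The proper simple elements are then the atoms
and the simple elements with $e(u)=2$, which we call \emph{coatoms}; these two
sets are exchanged by $\partial$. Words and lengths in $G$ are relative to
$\cA\cup\cA\inv$. For a word $w$ we denote by $\pi(w)$ the number of its
letters in $\cA$, by $\nu(w)$ the number of its letters in $\cA\inv$, and by
$\overline w$ the element it represents.

For $B_4$ the next proposition amounts to the solution of the shortest word
problem in \cite{KKL}.

\begin{proposition}\label{length}
For any $x\in G$ we have
$$|x|=\max\{\,e(x),\ -e(x),\ e(x)-2\inf x,\ 2\sup x-e(x)\,\}.$$
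\end{proposition}
\begin{proof}
Let $w$ represent $x$. We have $e(x)=\pi(w)-\nu(w)$, so the length of $w$ is
\begin{equation}\label{wordlength}
e(x)+2\nu(w)=2\pi(w)-e(x).
\end{equation}
By \eqref{subadd} we have $\nu(w)\ge-\inf x$ and $\pi(w)\ge\sup x$. Together
with $\nu(w)\ge0$ and $\pi(w)\ge0$, this shows that each of the four numbers is
a lower bound for $|x|$.

We show that one of the bounds is attained. Write $x=u_1\dotsm u_k\Delta^p$ as
in Proposition \ref{normal}, and let $b$ be the number of coatoms among the
$u_i$. If $p\ge0$ then $x\in M$, so $|x|=e(x)$. If $p\le-k$ then $x\inv\in M$,
so $|x|=-e(x)$.

Assume $-k\le p\le0$ and choose a set $J$ of $-p$ indices. We move one factor
$\Delta\inv$ to the immediate right of $u_i$ for each $i\in J$. This replaces
each $u_i$ by a conjugate $v_i$ under a power of $\Delta$, which is simple with
$e(v_i)=e(u_i)$. For $i\in J$ the element $v_i\Delta\inv$ is the inverse of a
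product of $3-e(u_i)$ atoms. We thus get a word $w$ for $x$ with
$$\pi(w)=\sum_{i\notin J}e(u_i),\qquad\nu(w)=\sum_{i\in J}(3-e(u_i)).$$
If $-p\le b$ we choose $J$ among the indices of the coatoms. Then
$\nu(w)=-p=-\inf x$, and the third bound is attained. If $-p\ge b$ we choose
$J$ containing all these indices. Then $\pi(w)=k+p=\sup x$, and the fourth bound
is attained.
\end{proof}

\begin{theorem}\label{sph}
For a homogeneous Garside monoid of height three, the spherical growth series
of $G$ with respect to the atoms is the rational function
$$\Sph(t)=\frac{1+t}{1-t}\,N(t)-2t(1+t)\,M(t).$$
\end{theorem}
\begin{proof}
Fix a normal sequence $(u_1,\dots,u_k)$ made of $a$ atoms and $b$ coatoms, and
let $x_p=u_1\dotsm u_k\Delta^p$. We have $e(x_p)=a+2b+3p$, so the previous
proof gives
$$|x_p|=\begin{cases}
a+2b+3p&\text{if }0\le p,\\
a+2b+p&\text{if }-b\le p\le0,\\
a-p&\text{if }-k\le p\le-b,\\
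-a-2b-3p&\text{if }p\le-k.
\end{cases}$$
We sum separately over $p\ge0$, over $-b\le p<0$, over $-k\le p<-b$ and over
$p<-k$:
\begin{align*}
\sum_{p\in\mathbb Z}t^{|x_p|}
&=\frac{t^{a+2b}}{1-t^3}+\frac{t^k-t^{a+2b}}{1-t}
+\frac{t(t^k-t^{2a+b})}{1-t}+\frac{t^{2a+b+3}}{1-t^3}\\
&=\frac{1+t}{1-t}\,t^k
-t(1+t)\Bigl(\frac{t^{a+2b}}{1-t^3}+\frac{t^{2a+b}}{1-t^3}\Bigr).
\end{align*}
We now sum over all normal sequences. The sum of the $t^k$ is $N(t)$. The two
fractions in the bracket are $\sum_{p\ge0}t^{e(x_p)}$ and
$\sum_{p\le-k}t^{e(x_p\inv)}$. By Proposition \ref{normal}, the $x_p$ with
$p\ge0$ run exactly once over $M$, and so do the $x_p\inv$ with $p\le-k$. Each
of the two fractions therefore contributes $M(t)$.
\end{proof}

\section{The language of geodesics}
Comparing \eqref{wordlength} with Proposition \ref{length} we get:

\begin{corollary}\label{criterion}
A word $w$ is geodesic if and only if it satisfies at least one of the
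conditions
$$\nu(w)=0,\qquad\pi(w)=0,\qquad\inf\overline w=-\nu(w),\qquad
\sup\overline w=\pi(w).$$
\end{corollary}

To study the last two conditions we translate them in the monoid. Let
$w=c_1\dotsm c_k$ be a word and let $\nu_i=\nu(c_1\dotsm c_i)$. We call
\emph{code} of $w$ the sequence $(u_1,\dots,u_k)$ given by
$u_i=\Delta^{-\nu_{i-1}}c_i\Delta^{\nu_i}$.

\begin{lemma}\label{code}
Taking the code is a bijection from the words of length $k$ to $\cP^k$. We have
$\inf\overline w=-\nu(w)$ if and only if $\inf(u_1\dotsm u_k)=0$, and
$\sup\overline w=\pi(w)$ if and only if $\sup(u_1\dotsm u_k)=k$.
\end{lemma}
\begin{proof}
If $c_i$ is an atom $s$, then $u_i$ is the conjugate of $s$ by
$\Delta^{\nu_{i-1}}$. If $c_i=s\inv$, it is the conjugate of $\partial s$. So,
once $c_1,\dots,c_{i-1}$ are fixed, $c_i\mapsto u_i$ is a bijection from
$\cA\cup\cA\inv$ to $\cP$. The other assertions follow from
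$u_1\dotsm u_k=\overline w\Delta^{\nu(w)}$.
\end{proof}

\begin{definition}\label{ACP}
We say that $(u_1,\dots,u_k)\in\cP^k$ is \emph{$\Delta$-free} if its product
has infimum $0$, and \emph{taut} if in addition its product has supremum $k$.
We denote by $A(t)$, $P(t)$ and $C(t)$ the generating series, by number of
terms, of the $\Delta$-free sequences, of the $\Delta$-free sequences of atoms
and of the taut sequences respectively.
\end{definition}

By \eqref{subadd}, a final segment of a $\Delta$-free (resp.\ taut) sequence is
$\Delta$-free (resp.\ taut). Lemma \ref{HK} thus gives finite automata which
recognize these sequences, read from right to left, and in which all states are
accepting. For the $\Delta$-free sequences the states are simple elements $H$,
the initial state is $1$, and the transitions are
\begin{equation}\label{autoH}
H\xrightarrow{\ u\ }u(\partial u\wedge H)\qquad\text{if }\partial u\ndv H.
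\end{equation}
For the taut sequences the states are pairs $(K,H)$, the initial state is
$(\Delta,1)$, and the transitions are
\begin{equation}\label{autoKH}
(K,H)\xrightarrow{\ u\ }
\bigl(u(\partial u\vee K)\Delta\inv,\ u(\partial u\wedge H)\bigr)
\qquad\text{if }\partial u\ndv H\text{ and }K\ndv\partial u.
\end{equation}

\begin{theorem}\label{geo}
For a homogeneous Garside monoid of height three with $r$ atoms, the geodesics
of $G$ with respect to the atoms form a regular language. Their growth series
is the rational function
$$\Geo(t)=2A(t)-C(t)+2\Bigl(\frac1{1-rt}-P(t)\Bigr).$$
\end{theorem}
\begin{proof}
Let $L$ and $L'$ be the sets of words satisfying respectively the third and the
fourth condition of Corollary \ref{criterion}. By \eqref{subadd}, they are
exchanged by taking the formal inverse of words.

Since conjugation by $\Delta$ has finite order, the code is computed letter by
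letter by a finite transducer. By Lemma \ref{code}, $L$ is the preimage of the
set of $\Delta$-free sequences, which is regular by \eqref{autoH} and the
stability of regular languages under reversal. Hence $L$ and $L'$ are regular,
and by Corollary \ref{criterion} so is the set of geodesics. The series $A$,
$P$ and $C$ are rational by \eqref{autoH} and \eqref{autoKH}.

By Lemma \ref{code} the series of $L$, thus also of $L'$, is $A(t)$, and that
of $L\cap L'$ is $C(t)$. So $L\cup L'$ contributes $2A(t)-C(t)$.

It remains to count the words outside $L\cup L'$ with $\nu(w)=0$ or $\pi(w)=0$.
The empty word is in $L$, so these two cases are disjoint, and they are
exchanged by inversion. A word with $\nu(w)=0$ is outside $L$ exactly when
$\inf\overline w>0$. In that case Proposition \ref{normal} gives
$\pi(w)=e(\overline w)\ge\sup\overline w+2\inf\overline w>\sup\overline w$, so
the word is also outside $L'$. Each case thus contributes $1/(1-rt)-P(t)$.
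\end{proof}

\subsection*{Dual braid monoids}
Let $W$ be an irreducible finite complex reflection group of rank $n$ generated
by $n$ reflections of order $2$. The braid group of $W$ is the group of
fractions of its \emph{dual braid monoid}, which is a homogeneous Garside
monoid of height $n$. This is proved in \cite{BKL} for type $A$, in \cite{Be1}
for real groups and in \cite{Be2} in general. The atoms are called the
\emph{dual generators}. Theorems \ref{sph} and \ref{geo} give:

\begin{corollary}
Let $W$ be of type $A_3$, $B_3$, $H_3$, $G(e,e,3)$ with $e\ge2$, $G_{24}$ or
$G_{27}$. Then the geodesics of the braid group of $W$ in the dual generators
form a regular language, and the spherical and geodesic growth series are
rational.
\end{corollary}

\part*{II. The braid group on four strands}

\section{The dual monoid of $B_4$}
For $i<j$ let
$[ij]=(\sigma_i\dotsm\sigma_{j-2})\sigma_{j-1}(\sigma_i\dotsm\sigma_{j-2})\inv$,
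where the $\sigma_i$ are the Artin generators. By \cite{BKL}, the dual braid
monoid of $B_4$ has these six elements as atoms, with relations
$$[12][34]=[34][12],\qquad[14][23]=[23][14],$$
$$[ij][jk]=[jk][ik]=[ik][ij]\quad\text{for }i<j<k.$$
Its Garside element is $\Delta=[12][23][34]$. The coatoms are the six elements
which appear in the relations; we denote them by $[12|34]$, $[14|23]$ and
$[ijk]$. With this notation $(\cS,\dv)$ is the lattice of non-crossing
partitions of the vertices of a square.

The relations give
\begin{gather*}
\partial[12]=[234],\qquad\partial[234]=[14],\\
\partial[13]=[12|34],\qquad\partial[12|34]=[24].
\end{gather*}
Conjugation by $\Delta$, which is $\partial^2$, is the rotation $i\mapsto i-1$
of the square. It commutes with $\partial$, and this determines the other
values of $\partial$. The rotation has four orbits on $\cP$, which we call
\emph{types}:
\begin{itemize}
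\item the four sides, such as $[12]$, of type $\ts$;
\item the two diagonals, such as $[13]$, of type $\td$;
\item the four triangles, such as $[123]$, of type $\tr$;
\item the two pairs of opposite sides, such as $[12|34]$, of type $\tp$.
\end{itemize}
The map $\partial$ exchanges $\ts$ with $\tr$ and $\td$ with $\tp$.

\subsection*{Flags}
We call \emph{flag} a pair formed by an atom and a coatom which it divides.
There are sixteen flags. They form four orbits under the rotation, the types
$\tf_1,\dots,\tf_4$:
$$
\begin{array}{c|cccc}
\tf_1&(23,123)&(34,234)&(14,134)&(12,124)\\
\tf_2&(12,123)&(23,234)&(34,134)&(14,124)\\
\tf_3&(13,123)&(24,234)&(13,134)&(24,124)\\
\tf_4&(12,12|34)&(23,14|23)&(34,12|34)&(14,14|23)
\end{array}
$$
Let $\theta$ be the permutation $\tf_1\mapsto\tf_3\mapsto\tf_4\mapsto\tf_1$,
which fixes $\tf_2$.

\begin{lemma}\label{flags}
\begin{enumerate}
\item If $u$ is an atom and $(v,\partial u)$ is a flag of type $\tf$, then
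$(u,uv)$ is a flag of type $\theta\inv(\tf)$.
\item If $u$ is a coatom and $(\partial u,v)$ is a flag of type $\tf$, then
$(uv\Delta\inv,u)$ is a flag of type $\theta(\tf)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $(a,b,c)\mapsto(a,ab)$ identifies the flags with the decompositions
$\Delta=abc$ into atoms. The cyclic shift $(a,b,c)\mapsto(b,c,\partial^2a)$
permutes these decompositions and commutes with the rotation. It acts on the
types by $\theta$, since it sends $(12,23,34)$ to $(23,34,14)$, and
$$(23,13,34)\mapsto(13,34,12)\mapsto(34,12,24)\mapsto(12,24,23).$$
The first two shifts of the flag $(a,ab)$ are $(b,bc)$ and
$(c,c\,\partial^2a)$. In the first item we write $(v,\partial u)=(b,bc)$; then
$(u,uv)=(a,ab)$. In the second we write $(\partial u,v)=(c,c\,\partial^2a)$;
then $u=ab$ and $uv=\Delta\,\partial^2a=a\Delta$.
\end{proof}

\section{The growth series of $B_4$}
Normality and the automata \eqref{autoH} and \eqref{autoKH} are compatible with
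the rotation. We may therefore count by types. In the matrices below, the entry
in row $i$ and column $j$ is the number of transitions from one given state of
type $i$ to states of type $j$.

Each of our series has the form
$1+\sum_{k\ge1}(vT^{k-1}\mathbf 1)t^k$, where $T$ is such a matrix, of size $m$
say, $v$ is a row vector and $\mathbf 1$ is the column of ones. By the
Cayley--Hamilton theorem its product with $\det(1-tT)$ is a polynomial of degree
at most $m$. So the series is determined by this determinant and by its
coefficients up to $t^m$.

\begin{theorem}\label{sph B4}
The spherical growth series of $B_4$ with respect to the dual generators is
given by \eqref{conj}.
\end{theorem}
\begin{proof}
The following table lists, for one $u$ of each type, the $v\in\cP$ such that
$(u,v)$ is normal.
$$
\begin{array}{|c|c|l|}
\hline
u&\partial u&v\text{ such that }\partial u\wedge v=1\\
\hline
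14&123&14,\ 34;\ \ 24\\
13&12|34&14,\ 23;\ \ 13,\ 24;\ \ 14|23\\
134&12&14,\ 23,\ 34;\ \ 13,\ 24;\ \ 134,\ 234;\ \ 14|23\\
14|23&13&12,\ 14,\ 23,\ 34;\ \ 24;\ \ 124,\ 234;\ \ 12|34,\ 14|23\\
\hline
\end{array}
$$
With the types in the order $\ts,\td,\tr,\tp$, the series $N(t)$ is thus given
by
$$v=(4,2,4,2),\qquad
T_N=\begin{pmatrix}2&1&0&0\\2&2&0&1\\3&2&2&1\\4&1&2&2\end{pmatrix}.$$
Its first coefficients are $1,12,72,372,1840$, whence
$$N(t)=\frac{1+4t-5t^2+4t^3+2t^4}{1-8t+19t^2-20t^3+10t^4}.$$
The value of $\mu(1,u)$ is $-1$ for an atom, $2$ for a triangle, $1$ for a pair
of sides, thus $-5$ for $\Delta$. By \eqref{moebius},
$$M(t)\inv=1-6t+10t^2-5t^3=(1-t)(1-5t+5t^2).$$
Theorem \ref{sph} now gives
$$\Sph(t)=\frac{1+t}{1-t}\Bigl(N(t)-\frac{2t}{1-5t+5t^2}\Bigr),$$
which is \eqref{conj} after reduction to a common denominator.
\end{proof}

\begin{theorem}\label{geo B4}
The geodesic growth series of $B_4$ with respect to the dual generators is
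$\Geo(t)=2A(t)-C(t)-2P(t)+2/(1-6t)$, where
\begin{align*}
A(t)&=\frac{1-2t+5t^2-10t^3+12t^4}{1-14t+57t^2-94t^3+60t^4},\\
P(t)&=\frac{1-4t+8t^2-8t^3+4t^4}{1-10t+32t^2-40t^3+20t^4},\\
C(t)&=\frac{1-t+2t^2+2t^3+12t^4-16t^5}{1-13t+58t^2-134t^3+172t^4-80t^5}.
\end{align*}
\end{theorem}
\begin{proof}
By Theorem \ref{geo} we have only to compute the series of Definition
\ref{ACP}.

We begin with the automaton \eqref{autoH}. After the first letter the state $H$
is proper. An atom $u$ can be read unless $\partial u=H$. The new state is $u$
if $\partial u\wedge H=1$; otherwise it is the coatom $u(\partial u\wedge H)$,
whose type is given by the first item of Lemma \ref{flags}. A coatom $u$ can be
read unless $\partial u\dv H$, and the new state is $u$. We get the following
types for the new states.
$$
\begin{array}{|c|l|l|}
\hline
H&u\text{ an atom}&u\text{ a coatom}\\
\hline
12&2\ts+\td+2\tr+\tp&3\tr+2\tp\\
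13&2\ts+2\td+2\tr&4\tr+\tp\\
123&4\tr+\tp&2\tr+\tp\\
12|34&\td+2\tr+2\tp&2\tr+2\tp\\
\hline
\end{array}
$$
Hence $P(t)$ is given by $v=(4,2,0,0)$ and $T_P$, and $A(t)$ by $v=(4,2,4,2)$
and $T_A$, where
$$T_P=\begin{pmatrix}2&1&2&1\\2&2&2&0\\0&0&4&1\\0&1&2&2\end{pmatrix},\qquad
T_A=\begin{pmatrix}2&1&5&3\\2&2&6&1\\0&0&6&2\\0&1&4&4\end{pmatrix}.$$
The determinants $\det(1-tT_P)$ and $\det(1-tT_A)$ are the stated denominators.
The first coefficients are $1,6,36,200,1072$ for $P$ and $1,12,116,1024,8804$
for $A$, which gives the numerators.

We turn to the automaton \eqref{autoKH}. The first letter $u$ leads to the
state $(u,u)$, to which we give the type of $u$. Assume that the state $(K,H)$
is of this form or is a flag, so that $K\dv H$ and both are proper.
\begin{itemize}
\item If $u$ is an atom, the two conditions in \eqref{autoKH} reduce to
$K\ndv\partial u$, and then $\partial u\vee K=\Delta$. The new state is $(u,u)$
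if $\partial u\wedge H=1$. Otherwise it is the flag given by the first item of
Lemma \ref{flags} with $v=\partial u\wedge H$.
\item If $u$ is a coatom, they reduce to $\partial u\ndv H$, and then
$\partial u\wedge H=1$. The new state is $(u,u)$ if $\partial u\vee K=\Delta$.
Otherwise it is the flag given by the second item of Lemma \ref{flags} with
$v=\partial u\vee K$.
\end{itemize}
So no other states occur. The next table gives the type of the new state, for
one state of each type and each value of $\partial u$. A dot means that $u$
cannot be read.
$$
\setlength{\arraycolsep}{3.5pt}
\begin{array}{|cc|cccccc|cccccc|}
\hline
&(K,H)&123&234&134&124&12|34&14|23&12&23&34&14&13&24\\
\hline
\ts&(12,12)&\cdot&\ts&\ts&\cdot&\cdot&\td&\cdot&\tf_3&\tf_1&\tf_2&\tf_4&\tf_4\\
\tr&(123,123)&\cdot&\tf_2&\tf_1&\tf_4&\tf_3&\tf_3&\cdot&\cdot&\tr&\tr&\cdot&\tp\\
\hline
\td&(13,13)&\cdot&\ts&\cdot&\ts&\td&\td&\tf_2&\tf_3&\tf_2&\tf_3&\cdot&\tp\\
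\tp&(12|34,12|34)&\tf_2&\tf_4&\tf_2&\tf_4&\cdot&\td&\cdot&\tr&\cdot&\tr&\tp&\tp\\
\hline
\tf_1&(23,123)&\cdot&\cdot&\tf_1&\tf_4&\tf_3&\cdot&\cdot&\cdot&\tf_3&\tf_1&\cdot&\tf_4\\
\hline
\tf_2&(12,123)&\cdot&\tf_2&\tf_1&\cdot&\cdot&\tf_3&\cdot&\cdot&\tf_1&\tf_2&\cdot&\tf_4\\
\hline
\tf_3&(13,123)&\cdot&\tf_2&\cdot&\tf_4&\tf_3&\tf_3&\cdot&\cdot&\tf_2&\tf_3&\cdot&\tp\\
\tf_4&(12,12|34)&\cdot&\tf_4&\tf_2&\cdot&\cdot&\td&\cdot&\tf_3&\cdot&\tf_2&\tf_4&\tf_4\\
\hline
\end{array}
$$
We group the types in the five classes $\{\ts,\tr\}$, $\{\td,\tp\}$,
$\{\tf_1\}$, $\{\tf_2\}$, $\{\tf_3,\tf_4\}$. Two rows in the same class have
the same number of entries in each class, so we may count by classes. Thus
$C(t)$ is given by
$$v=(8,4,0,0,0),\qquad
T_C=\begin{pmatrix}2&1&1&1&3\\2&3&0&2&2\\0&0&2&0&4\\0&0&2&2&2\\0&1&0&2&4
\end{pmatrix}.$$
The determinant $\det(1-tT_C)$ is the stated denominator. The first
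coefficients are $1,12,100,740,5268,36964$, which gives the numerator.
\end{proof}

The first values are as follows.
$$
\begin{array}{|c|cccccc|}
\hline
k&0&1&2&3&4&5\\
\hline
s_k&1&12&84&478&2500&12612\\
g_k&1&12&132&1340&12788&117452\\
\hline
\end{array}
$$

\begin{corollary}
There are positive constants $c,c'$ such that $s_k\sim c\lambda^k$ and
$g_k\sim c'\rho^k$. Here $\lambda\approx4.84$ is the largest real root of
$X^4-8X^3+19X^2-20X+10$, and $\rho\approx8.49$ is that of
$X^4-14X^3+57X^2-94X+60$.
\end{corollary}
\begin{proof}
The matrices $T_N$ and $T_A$ are irreducible with positive diagonal, and their
Perron eigenvalues are $\lambda$ and $\rho$. The coefficients of $M(t)$ grow at
the rate $(5+\sqrt5)/2<\lambda$, so the first assertion follows from Theorem
\ref{sph}. The row sums of $T_P$ are at most $6$. The matrix $T_C$ sends the
column $(8,9,6,6,7)$ to $(58,69,40,38,49)$, so its spectral radius is less than
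$8$. The term $2A(t)$ is therefore dominant in Theorem \ref{geo B4}.
\end{proof}

We end by showing that the assumption on the height cannot be removed from
Proposition \ref{length}.

\begin{example}\label{five}
In the dual braid monoid of $B_n$ with $n\ge5$, the elements $u=[12][34]$ and
$v=[23][15]$ are simple. For $x=uv\inv$ we have $e(x)=0$, $\inf x\ge-1$ and
$\sup x\le1$, so the maximum in Proposition \ref{length} is at most $2$. But
the image of $x$ in the symmetric group is a $5$-cycle, which is not a product
of fewer than four transpositions. Hence $|x|=4$.
\end{example}

\end{document}
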